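\documentclass{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\wgt}{\lfloor\nabla\phi\rceil}
\newcommand{\eps}{\varepsilon}
\newcommand{\seq}[1]{\langle#1\rangle}
\newcommand{\CK}{C_{\mathrm K}}
\newcommand{\CPK}{C_{\mathrm{PK}}}
\newcommand{\CSPK}{C_{\mathrm{SPK}}}
\newcommand{\CP}{C_{\mathrm P}}
\newcommand{\CSP}{C_{\mathrm{SP}}}
\newcommand{\CAP}{C_{\mathrm{AP}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\title[Weighted Korn inequalities: a scalar characterization]{Weighted Korn and Poincar\'e-Korn inequalities: a scalar characterization and sharp one-sided conditions on the potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
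\subjclass[2020]{Primary: 26D10. Secondary: 46E35, 49J40}

\begin{document}

\begin{abstract}
Carrapatoso, Dolbeault, H\'erau, Mischler and Mouhot proved Korn, Poincar\'e-Korn and strong Poincar\'e-Korn inequalities for measures $e^{-\phi}\dd x$ on $\R^d$ with a spectral gap, when $|D^2\phi|$ is infinitesimally bounded by $|\nabla\phi|^2$. We characterize the locally Lipschitz potentials for which this conclusion holds. It is equivalent to two inequalities on \emph{scalar} functions: the strong Poincar\'e inequality, and a Poincar\'e inequality in which the gradient is weighted by the distance to an arbitrary affine subspace of codimension two. We deduce that, besides the spectral gap, an upper bound on the Hessian is enough, for instance $d\,D^2\phi\le(\theta\,|\nabla\phi|^2+K)\,\Id$ with $\theta<1$. If $d\ge3$, the Korn inequality can fail for $\theta=1$. The proofs are constructive.
\end{abstract}

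\maketitle

\section{Introduction and main results}

\subsection{The problem at hand}

Let $d\ge2$ and let $\mu=e^{-\phi}\dd x$ be a centred probability measure on $\R^d$. We write $\|\cdot\|$ for the norm of $L^2(\mu)$, $\seq\cdot$ for the average with respect to $\mu$, and $\wgt:=\sqrt{1+|\nabla\phi|^2}$. The differential $Du=(\partial_ju_i)$ of a vector field has symmetric part $D^su$ and skew-symmetric part $D^au$. Let $\mathbb P$ be the orthogonal projection in $L^2(\mu)$ onto the infinitesimal rotations $x\mapsto A\,x$, with $A$ skew-symmetric. The \emph{Korn}, \emph{Poincar\'e-Korn} and \emph{strong Poincar\'e-Korn inequalities} are
\begin{align}
\|Du-\seq{D^au}\|^2&\le\CK\,\|D^su\|^2,\label{K}\\
\|u-\seq u-\mathbb P(u)\|^2&\le\CPK\,\|D^su\|^2,\label{PK}\\
\big\|\wgt\,\big(u-\seq u-\mathbb P(u)\big)\big\|^2&\le\CSPK\,\|D^su\|^2.\label{SPK}
\end{align}
Inequalities of this kind control the momentum in kinetic equations with several conservation laws~\cite{Duan,CDHMMS}. In~\cite[Theorem~1]{CDHMM}, Carrapatoso, Dolbeault, H\'erau, Mischler and Mouhot establish~\eqref{K}--\eqref{SPK} when $\mu$ satisfies a Poincar\'e inequality, $\phi$ is of class $C^2$, and
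\begin{equation}\label{H2}\tag{H2}
\forall\,\eps>0\,,\quad\exists\,C_\eps>0\,,\qquad|D^2\phi|\le\eps\,|\nabla\phi|^2+C_\eps\,.
\end{equation}

Our purpose is to find what exactly has to be assumed in place of~\eqref{H2}. One obstruction is easy to see. Call \emph{rigid motion} a field $a(x)=A\,x+b$ with $A$ skew-symmetric. For a scalar function $f$,
\begin{equation}\label{fa}
D(f\,a)=f\,A+a\otimes\nabla f\quad\mbox{and}\quad|D^s(f\,a)|\le|a|\,|\nabla f|\,.
\end{equation}
Hence $\CK$ is large if some part of the mass is attached to the rest only near the zero set of $a$, about which it can turn as a door on its hinge. We prove that, under the strong Poincar\'e inequality (which is necessary for~\eqref{SPK}), there is no other obstruction.

\subsection{Assumptions and notations}

Our standing assumption is that
\begin{equation}\label{H1}\tag{H1}
\phi\mbox{ is locally Lipschitz and $\mu$ is a centred probability measure with }\seq{|x|^2}<\infty\,.
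\end{equation}
The space $H^1$ consists of the functions, or vector fields, which belong to $L^2(\mu)$ together with their first derivatives. By truncation and mollification, $C_c^\infty$ is dense in $H^1$. Inequalities~\eqref{K}--\eqref{SPK} are understood for all $u\in H^1$. Keeping the labels of~\cite{CDHMM}, the Poincar\'e inequality is
\begin{equation}\label{H3}\tag{H3}
\forall\,f\in H^1,\quad\|f-\seq f\|^2\le\CP\,\|\nabla f\|^2.
\end{equation}
It implies that all moments of $\mu$ are finite. The \emph{strong Poincar\'e inequality} is
\begin{equation}\label{SP}
\forall\,f\in H^1,\quad\|\wgt\,(f-\seq f)\|^2\le\CSP\,\|\nabla f\|^2.
\end{equation}
An \emph{axis} is an affine subspace of dimension $d-2$. We say that the \emph{axial Poincar\'e inequality} holds if there is a constant $\CAP$ such that, for every axis $Z$,
\begin{equation}\label{AP}
\forall\,f\in C_c^\infty,\quad\|f-\seq f\|^2\le\CAP\,\|\dist(\cdot,Z)\,\nabla f\|^2.
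\end{equation}
It then holds for all compactly supported $f\in H^1$.

Given $\theta\ge0$ and $K\ge0$, we consider two one-sided conditions. They are inequalities between symmetric matrices, in the sense of distributions:
\begin{align}
d\,D^2\phi&\le\big(\theta\,|\nabla\phi|^2+K\big)\,\Id\,,\label{H2a}\tag{H2a}\\
\Delta\phi\,\Id+2\,D^2\phi&\le\theta\,\big(|\nabla\phi|^2\,\Id+2\,\nabla\phi\otimes\nabla\phi\big)+K\,\Id\,.\label{H2b}\tag{H2b}
\end{align}

Matrices carry the Euclidean (Frobenius) norm. The letter $c$ denotes positive constants which depend only on $d$ and may change from line to line. Cubes have sides parallel to the coordinate directions, $\ell(Q)$ is the side length of $Q$, and $[g]_Q$ is the Lebesgue average of $g$ on $Q$.

\subsection{Main results}

The first result involves no second derivative of $\phi$.

\begin{theo}[Scalar characterization]\label{theo:char}
Under~\eqref{H1}, the following properties are equivalent:
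\begin{enumerate}
\item[(i)] the three inequalities~\eqref{K},~\eqref{PK} and~\eqref{SPK} hold;
\item[(ii)] the strong Poincar\'e-Korn inequality~\eqref{SPK} holds;
\item[(iii)] the scalar inequalities~\eqref{SP} and~\eqref{AP} hold.
\end{enumerate}
In that case $\nabla\phi\in L^2(\mu)$ and the best constants satisfy
\begin{gather}
\CAP-1\le\CK\le\exp\exp\exp\Big(c\,\sqrt{(1+\CSP)\,(1+\CAP)}\,\Big)\,,\label{boundK}\\
\CPK\le\CSP\,\CK\,,\qquad\CSPK\le\CSP\,\big(\CK+\|\nabla\phi\|^2\,\CPK\big)\,.\label{boundPK}
\end{gather}
\end{theo}

Thus, under~\eqref{SP}, it is enough to test the Korn inequality on the fields~\eqref{fa}. Scalar inequalities can be checked by integrations by parts, and this leads to our second result.

\begin{theo}[One-sided conditions]\label{theo:onesided}
Suppose~\eqref{H1},~\eqref{H3}, and either~\eqref{H2a} or~\eqref{H2b} for some $\theta<1$. Then~\eqref{K},~\eqref{PK} and~\eqref{SPK} hold, with constants which depend only on $d$, $\theta$, $K$ and $\CP$. With $\beta:=1-\theta$, they are bounded by~\eqref{boundK}--\eqref{boundPK} and
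\begin{equation}\label{boundscalar}
\|\nabla\phi\|^2\le\frac{2K}\beta\,,\quad\CSP\le\frac4{\beta^2}+\Big(1+\frac{2K}\beta\Big)\,\CP\,,\quad\CAP\le\exp\exp\Big(\frac c\beta\,\sqrt{(1+K)\,(1+\CP)}\,\Big)\,.
\end{equation}
\end{theo}

In particular, the bound in~\eqref{H2} is needed only for one value $\eps<\max\{1/d,1/\sqrt{d+8}\}$, and only for the positive part of $D^2\phi$. All potentials with $D^2\phi\le C\,\Id$ are covered. For instance, the convolution of any centred probability measure with a nondegenerate centred Gaussian satisfies~\eqref{K}--\eqref{SPK} as soon as it satisfies~\eqref{H3}. By contrast,~\eqref{H2} already fails for the mixture of two Gaussians given, up to a constant, by $\phi(x)=|x|^2-\ln\cosh(x_1x_2)$. Here $D^2\phi\le3\,\Id$, while $\partial_{22}\phi=2-t^2$ and $|\nabla\phi|^2=4\,t^2$ at $x=t\,e_1$.

\begin{theo}[The endpoint $\theta=1$]\label{theo:sharp}
Let $\theta=1$.
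\begin{enumerate}
\item[(a)] For any $d\ge2$, there is a smooth potential satisfying~\eqref{H1},~\eqref{H2b} and~\eqref{H3} for which~\eqref{SPK} fails.
\item[(b)] For any $d\ge3$, there is a potential satisfying~\eqref{H1},~\eqref{H2a},~\eqref{H2b} and~\eqref{SP}, hence~\eqref{H3}, for which~\eqref{K} fails. There is also a smooth potential satisfying~\eqref{H1},~\eqref{H2b} and~\eqref{H3} for which~\eqref{K} fails.
\end{enumerate}
\end{theo}

The range $\theta<1$ is therefore optimal for~\eqref{H2b} in every dimension, and for~\eqref{H2a} if $d\ge3$. Part~(b) also shows that~\eqref{AP} cannot be dropped from Theorem~\ref{theo:char}.

\subsection{Main tools and considerations on the constants}

The proof in~\cite{CDHMM} goes through a Poincar\'e-Lions inequality and second order estimates for the Witten-Laplace operator, which use~\eqref{H2}. We argue differently. From a field $u$ with $\|D^su\|\ll\|Du\|$, we extract a single piece on which $u$ is close to a rigid motion $a$, and we show that this piece violates~\eqref{AP}. There are four ingredients.

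\smallskip\noindent(1) A localization in the values of $\phi$ and $\ln|u|$, in the spirit of the IMS formula~\cite{CFKS}, removes the weight. The cut-off is then optimized, which turns a global inequality into local ones.

\smallskip\noindent(2) An interpolation inequality selects a position and a scale. It is modelled on improved Sobolev inequalities~\cite{Ledoux} and uses the maximal function argument of Coifman, Lions, Meyer and Semmes~\cite{CLMS}.

\smallskip\noindent(3) The motion $a$ is found by integrating $D^su$ along segments, as in the work of Kohn~\cite{Kohn} and of Chambolle, Conti and Francfort~\cite{CCF}.

\smallskip\noindent(4) The piece is cut out by a function of $\ln\ln(1/|u-a|)$. The corresponding estimate is adapted from the theory of mappings of finite distortion~\cite{VM}.

\smallskip No limit is taken along a sequence of fields or potentials, so all constants are computable. They are, however, much larger than those obtained in~\cite{CDHMM} under~\eqref{H2}, and we do not claim that they have the right order of magnitude.

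\subsection{A brief review of the literature and an open question}

A Poincar\'e-Korn inequality with a confining potential was obtained by Duan~\cite{Duan} with a compactness argument. The constructive result of~\cite{CDHMM} is the closest to ours. Dietert, H\'erau, Hutridurga and Mouhot~\cite{DHHM} treat domains with a potential, again through a Poincar\'e-Lions inequality and under a two-sided bound on the Hessian. Courtade and Fathi~\cite{CF} settled the conjecture of~\cite{CDHMM} on the optimality of the Gaussian Poincar\'e-Korn constant, and proved a stability estimate. For weights given by the distance to the boundary of a domain, see~\cite{LG,HR}. Truncated rotations as in~\eqref{fa} are a classical source of necessary conditions for Korn inequalities on domains, see for instance~\cite{JK}. To our knowledge, their sufficiency is new, and so are the one-sided conditions of Theorem~\ref{theo:onesided}.

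We do not know whether the range $\theta<1$ in~\eqref{H2a} can be enlarged when $d=2$, or when $\phi$ is required to be of class $C^2$.

\subsection{Outline of the paper}

Section~\ref{sec:toolbox} contains three estimates for the Lebesgue measure. Theorems~\ref{theo:char},~\ref{theo:onesided} and~\ref{theo:sharp} are proved in Sections~\ref{sec:char},~\ref{sec:onesided} and~\ref{sec:sharp} respectively. A Gaussian computation is deferred to Appendix~\ref{app}.

\section{A toolbox in the flat case}\label{sec:toolbox}

\subsection{A doubly logarithmic cut-off}\label{sec:cutoff}

For $T\ge1$, let
\[
\tau:=\exp(-e^{2T})\quad\mbox{and}\quad\tau':=\exp(-e^T)\,,\quad\mbox{so that}\quad\tau<\tau'\le T^{-2}.
\]
We define two Lipschitz functions on $[0,\infty)$ by
\[
\psi(s):=\begin{cases}1&s\le\tau,\\ T^{-1}\ln\ln(1/s)-1&\tau\le s\le\tau',\\0&s\ge\tau',\end{cases}
\qquad
\gamma(s):=\begin{cases}\big(\tau^2\ln(1/\tau)\big)^{-1}&s\le\tau,\\ \big(s^2\ln(1/s)\big)^{-1}&\tau\le s\le1/e,\\ s^{-2}&s\ge1/e,\end{cases}
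\]
and set $V:=2\,\gamma+s\,\gamma'$. On the three intervals used for $\gamma$, the function $V$ is equal to $2\,\gamma$, $(s\ln s)^{-2}$ and $0$. In particular $V\ge(\tau'\ln\tau')^{-2}\ge T^2$ on $(0,\tau')$. It follows that, almost everywhere,
\begin{equation}\label{cut}
0\le V\le2\,\gamma\le2\,\tau^{-2},\qquad s\,\gamma\le\tau^{-1},\qquad(s\,\gamma)^2\le V+e^2,\qquad\psi^2+|\psi'|^2\le2\,T^{-2}\,V.
\end{equation}

\begin{lem}\label{lem:loglog}
Let $z$ be a smooth vector field and let $\xi\ge0$ be bounded and compactly supported, with $\nabla\xi\in L^2(\mathrm dx)$. Then
\[
\int\xi^2\,\Big(\big|\nabla\big(\psi(|z|)\big)\big|^2+\psi(|z|)^2\,|Dz|^2\Big)\dd x\le\frac c{T^2}\,\mathcal E\,,\qquad\mathcal E:=\int\big(|\nabla\xi|^2+\xi^2\,|Dz|^2+\tau^{-4}\,\xi^2\,|D^sz|^2\big)\dd x\,.
\]
\end{lem}

\begin{proof}
Let $\varrho:=|z|$, and let $k\ge0$ be a Lipschitz function on $[0,\infty)$, constant near $0$, with $|s\,k'|\le2\,k$. We test the identity $\Delta z=\nabla\cdot\big(2\,D^sz-(\mathrm{Tr}\,D^sz)\,\Id\big)$ against $\xi^2\,k(\varrho)\,z$. Since $\int\xi\,|D^sz|\,(|\nabla\xi|+\xi\,|Dz|)\dd x\le2\,\tau^2\mathcal E$, this gives
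\begin{equation}\label{cacc}
\int\xi^2\big(k\,|Dz|^2+\varrho\,k'\,|\nabla\varrho|^2\big)\dd x\le2\int\xi\,\varrho\,k\,|\nabla\varrho|\,|\nabla\xi|\dd x+c\,\tau^2\,\mathcal E\,\sup_{s\ge0}\,(1+s)\,k(s)\,.
\end{equation}

First take $k=\min\{1,\tau'/s\}$. The integrand on the left is nonnegative because $|\nabla\varrho|\le|Dz|$. Hence $\int_{\{\varrho<\tau'\}}\xi^2\,|Dz|^2\dd x\le c\,\tau'\,\mathcal E$, which bounds the second term in the statement.

Next take $k=\gamma$. The operator norm of a skew-symmetric matrix $A$ is at most $|A|/\sqrt2$. Therefore $|\nabla\varrho|\le|D^az|/\sqrt2+|D^sz|$ and
\[
\gamma\,|Dz|^2+\varrho\,\gamma'\,|\nabla\varrho|^2=V\,|\nabla\varrho|^2+\gamma\,\big(|Dz|^2-2\,|\nabla\varrho|^2\big)\ge V\,|\nabla\varrho|^2-4\,\tau^{-2}\,|D^sz|\,|Dz|\,.
\]
By~\eqref{cut},~\eqref{cacc} and Young's inequality,
\[
\int\xi^2\,V(\varrho)\,|\nabla\varrho|^2\dd x\le\frac12\int\xi^2\,\big(V(\varrho)+e^2\big)\,|\nabla\varrho|^2\dd x+c\,\mathcal E\,.
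\]
The left-hand side is thus at most $c\,\mathcal E$, and the last inequality in~\eqref{cut} concludes the proof.
\end{proof}

\subsection{An interpolation inequality}

We use two classical facts on a cube $Q$. The first is the Korn inequality in $L^p$, $1<p<\infty$ (see for instance~\cite{DRS}): for $z\in W^{1,p}(Q;\R^d)$ there is a constant matrix $A$ such that $\|Dz-A\|_{L^p(Q)}\le C(d,p)\,\|D^sz\|_{L^p(Q)}$. The second is the local form of the Fefferman-Stein inequality~\cite{FS,Iwaniec}: for $P\in L^2(Q)$,
\begin{equation}\label{FS}
\int_Q|P|^2\dd x\le c\int_Q(P^\#)^2\dd x+c\,|Q|\,[\,|P|\,]_Q^2\,,\qquad P^\#(x):=\sup_{x\in Q'\subset Q}\big[\,|P-[P]_{Q'}|\,\big]_{Q'}\,,
\end{equation}
where the supremum is taken over subcubes.

\begin{lem}\label{lem:interp}
Let the function $\chi$ and the vector field $v$ belong to $W^{1,2}(Q)\cap L^\infty(Q)$. Let $P:=\chi\,Dv-v\otimes\nabla\chi$, with symmetric part $P^s$, and $F:=|\nabla\chi|+|Dv|$. If $\ell(Q')\,[\,|P|\,]_{Q'}\le\delta$ for all cubes $Q'\subset Q$, then
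\[
\int_Q|P|^2\dd x\le c\int_Q\big(|P^s|^2+\delta\,F^2\big)\dd x+c\,|Q|\,[\,|P|\,]_Q^2\,.
\]
\end{lem}

\begin{proof}
Fix $q\in\big(\frac{2d}{d+1},2\big)$ and define $p\in(1,2)$ by $\frac1p=\frac2q-\frac1d$. On a cube $Q'\subset Q$ of side $\ell$, we write
\[
P=D\big((2\,[\chi]_{Q'}-\chi)\,v\big)+R\quad\mbox{with}\quad R:=2\,(\chi-[\chi]_{Q'})\,Dv\,.
\]
The H\"older and Sobolev-Poincar\'e inequalities give $[\,|R|^p]_{Q'}^{1/p}\le c\,\ell\,[F^q]_{Q'}^{2/q}$. By the Korn inequality in $L^p(Q')$,
\[
\big[\,|P-[P]_{Q'}|\,\big]_{Q'}\le c\,[\,|P^s|^p]_{Q'}^{1/p}+c\,\ell\,[F^q]_{Q'}^{2/q}.
\]
The left-hand side is also at most $2\,\delta/\ell$. Since $\min\{x,y+z\}\le y+\sqrt{x\,z}$ for nonnegative numbers,
\[
P^\#\le c\,\big(\mathcal M(\mathbf 1_Q\,|P^s|^p)\big)^{1/p}+c\,\sqrt\delta\,\big(\mathcal M(\mathbf 1_Q\,F^q)\big)^{1/q},
\]
where $\mathcal M$ is the Hardy-Littlewood maximal operator. It is bounded on $L^{2/p}$ and $L^{2/q}$, and we conclude with~\eqref{FS}.
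\end{proof}

\subsection{Rigidity outside a small set}

\begin{lem}\label{lem:rigid}
Let $Q$ be a cube of side $h$, $u$ a smooth vector field, $0\le\chi\in W^{1,2}(Q)$, and $t$, $\eta>0$. Set
\begin{equation}\label{defE}
E:=|\nabla\chi|+\chi\,|Du|+\eta^{-1/2}\,\chi\,|D^su|\,.
\end{equation}
There are a rigid motion $a$ with $|Da|\le c/h$ and a set $N\subset Q$ with $|N|\le c\,h\,t^{-1}\int_QE\dd x$ such that $|u-a|\le c\,\sqrt\eta$ almost everywhere on $\{\chi>t\}\setminus N$.
\end{lem}

\begin{proof}
Fix balls $B_0,\dots,B_d\subset Q$ of radius $h/c$ such that, whenever $x_i\in B_i$, the matrix with columns $x_i-x_0$, $1\le i\le d$, has an inverse of norm at most $c/h$. For almost every $(y,y')\in Q^2$, the function $\chi$ is absolutely continuous on the segment $[y,y']$, with derivative bounded by $|\nabla\chi|$. A change of variables gives
\[
\iint_{Q\times Q}\Big(\int_{[y,y']}E\Big)\dd y\dd y'\le c\,h\,|Q|\int_QE\dd x\,.
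\]
Given $x_i\in B_i$, let $N$ be the set of $x\in Q$ such that $\int_IE>t/4$ for some segment $I$ joining two of the points $x,x_0,\dots,x_d$. By Markov's inequality and Fubini's theorem, we can choose the $x_i$ so that $|N|$ satisfies the required bound, and so that the absolute continuity holds on all these segments for almost every $x$.

If $\{\chi>t\}\setminus N$ is negligible, take $a=0$. Otherwise let $x$ be a generic point of this set. Then $\chi\ge3t/4$ on each $[x,x_i]$, hence $\chi\ge t/2$ on each $[x_i,x_j]$. On any of these segments $[y,y']$ we thus have $\int|Du|\le1/2$ and $\int|D^su|\le\sqrt\eta/2$, so that
\begin{equation}\label{edge}
|u(y)-u(y')|\le\tfrac12\quad\mbox{and}\quad\big|\big(u(y)-u(y')\big)\cdot(y-y')\big|\le c\,h\,\sqrt\eta\,.
\end{equation}
Let $M$ be the matrix such that $M(x_i-x_0)=u(x_i)-u(x_0)$ for all $i$. From~\eqref{edge} on the edges $[x_i,x_j]$ we get $|M|\le c/h$ and, by polarization, $|M^s|\le c\,\sqrt\eta/h$. Define $a(y):=u(x_0)+(M-M^s)(y-x_0)$, which does not depend on $x$, and $z:=u-a$. Then $|z(x_i)|\le c\,\sqrt\eta$. The second inequality in~\eqref{edge} is unchanged if $u$ is replaced by $z$, so $|z(x)\cdot(x-x_i)|\le c\,h\,\sqrt\eta$ for all $i$. By subtraction $|z(x)\cdot(x_i-x_0)|\le c\,h\,\sqrt\eta$, whence $|z(x)|\le c\,\sqrt\eta$.
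\end{proof}

\section{The scalar characterization: proof of Theorem~\ref{theo:char}}\label{sec:char}

It is obvious that (i) implies (ii).

\subsection{The scalar inequalities are necessary}\label{sec:nec}

Assume~\eqref{SPK}. The map $u\mapsto\seq u+\mathbb P(u)$ is the orthogonal projection onto the finite-dimensional space of rigid motions. By density, it maps $C_c^\infty$ onto this space. Hence~\eqref{SPK} shows that $\wgt\,a\in L^2(\mu)$ for every rigid motion $a$, that is, $\wgt\,(1+|x|)\in L^2(\mu)$.

\smallskip\noindent$\rhd$ \emph{Proof of~\eqref{SP}.} Let $f\in H^1$ with $\seq f=0$, $u=f\,e_1$ and $\mathbb P(u)=A\,x$. The components $j\ge2$ in~\eqref{SPK} give $\|(A\,x)_j\|^2\le\CSPK\,\|\nabla f\|^2$. The covariance of $\mu$ is nondegenerate, so the rows $2,\dots,d$ of $A$ are bounded by a multiple of $\|\nabla f\|$. By skew-symmetry, so is the first row. The first component in~\eqref{SPK} now gives~\eqref{SP}.

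\smallskip\noindent$\rhd$ \emph{Proof of~\eqref{K}.} For $v\in C_c^\infty$, Korn's first inequality $\int|Dz|^2\dd x\le2\int|D^sz|^2\dd x$ applied to $z=v\,e^{-\phi/2}$ yields $\|Dv\|\le\sqrt2\,\|D^sv\|+2\,\|\wgt\,v\|$. By~\eqref{SP}, multiplication by $\wgt$ is bounded from $H^1$ to $L^2(\mu)$, so this estimate extends to $v\in H^1$. We take $v=u-\seq u-\mathbb P(u)$ and use~\eqref{SPK}. Since $\seq{D^au}$ is the constant skew-symmetric matrix closest to $Du$, we obtain~\eqref{K}.

\smallskip\noindent$\rhd$ \emph{Proof of~\eqref{AP}.} Here we use only~\eqref{K}. Given an axis $Z$, there is a rigid motion $a=A\,x+b$ with $|a|=r:=\dist(\cdot,Z)$ and $|A|=\sqrt2$. For $u=f\,a$, we deduce from~\eqref{fa} and~\eqref{K} that
\[
\sqrt2\,\|f-\seq f\|\le\|Du-\seq{Du}\|+\|r\,\nabla f\|\le\big(\sqrt{\CK}+1\big)\,\|r\,\nabla f\|\,.
\]
This proves~\eqref{AP} with $\CAP\le1+\CK$.

\subsection{Extraction of a rigid piece}

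The next statement is the core of the paper.

\begin{prop}\label{prop:piece}
There is $c_0=c_0(d)$ with the following property. Given $B\ge0$ and $\eps\in(0,1]$, set
\[
L:=2\,\sqrt{1+B}/\eps\,,\qquad\Lambda:=e^L,\qquad T:=\Lambda^{c_0},\qquad\eta:=\tau^4=\exp(-4\,e^{2T})\,.
\]
Assume~\eqref{H1} and let $u\in H^1$ be a smooth vector field such that
\[
\big\|\,|\nabla\phi|\,u\big\|^2\le B\,\|Du\|^2\quad\mbox{and}\quad\|D^su\|^2<\eta\,\|Du\|^2.
\]
Then there are a rigid motion $a=A\,x+b$ with $A\neq0$ and a compactly supported $f\in H^1$, $f\ge0$, $f\not\equiv0$, such that
\begin{equation}\label{piece}
\|f\,(Du-A)\|\le\eps\,|A|\,\|f\|\quad\mbox{and}\quad\big\|\,|a|\,\nabla f\big\|\le18\,\eps\,|A|\,\|f\|\,.
\end{equation}
\end{prop}

\begin{proof}
We write $X\lesssim Y$ if $X\le\Lambda^c\,Y$ with an exponent which depends only on $d$, and not on $c_0$. Since $\Lambda\ge e^2$ and $\Lambda\ge1/\eps$, this notation absorbs dimensional constants and powers of $\eps$. We shall choose successively $\delta$, $t$, $h$ and $\kappa$ of the order of negative powers of $\Lambda$, and $c_0$ last. In particular we may assume that $\eta\le\delta$.

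\smallskip\noindent$\rhd$ \emph{Step 1: localization.} Consider the functional
\[
J(\chi):=\int\Big((9\,\chi^4-\chi^2)\,|Du|^2-\eta^{-1}\,\chi^2\,|D^su|^2-\eps^{-2}\,|u|^2\,|\nabla\chi|^2\Big)\dd\mu\,.
\]
Let $\vartheta(s):=(1-|s|)_+$. For $(s,s')\in\R^2$, define the locally Lipschitz function
\[
\chi_{s,s'}:=\vartheta\big(L^{-1}\phi-s\big)\,\vartheta\big(L^{-1}\ln|u|-s'\big)\,,
\]
extended by $0$ on $\{u=0\}$. We have $\int\vartheta^2=\frac23$, $\int\vartheta^4=\frac25$, $\int|\vartheta'|^2=2$ and $\int\vartheta\,\vartheta'=0$. Moreover $|u|\,\big|\nabla\ln|u|\big|\le|Du|$, and $Du=0$ almost everywhere on $\{u=0\}$. Hence
\[
\iint J(\chi_{s,s'})\dd s\dd s'\ge\Big(\frac{36}{25}-\frac49-\frac49-\frac{4\,(1+B)}{3\,\eps^2L^2}\Big)\,\|Du\|^2=\frac{49}{225}\,\|Du\|^2>0\,.
\]
Fix $(s,s')$ with $J(\chi_{s,s'})>0$. As $u\in H^1$, multiplying $\chi_{s,s'}$ by a cut-off at a large radius produces a compactly supported Lipschitz function $\chi_0$ with $0\le\chi_0\le\chi_{s,s'}$ and $J(\chi_0)>0$.

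Neither the sign of $J$ nor the conclusion is affected if $u$ and $\mu$ are multiplied by positive constants. We may therefore assume, giving up the normalization of $\mu$, that
\begin{equation}\label{flat}
\Lambda^{-1}\le|u|\le\Lambda\quad\mbox{and}\quad\Lambda^{-1}\le e^{-\phi}\le\Lambda\quad\mbox{on }\{\chi_0>0\}\,.
\end{equation}
Let $\chi$ maximize $J$ on $\{\chi\in H^1:0\le\chi\le\chi_0\}$. A maximizer exists: by~\eqref{flat} a maximizing sequence is bounded in $H^1$, and we can use Rellich's theorem and the lower semicontinuity of the gradient term. Set
\[
P:=\chi^2\,Du\,.
\]
This field is bounded and compactly supported, and $P\not\equiv0$ because $J(\chi)>0$.

If $g$ is bounded and locally Lipschitz, then $\chi\,(1-\alpha\,g^2)$ is a competitor for small $\alpha>0$. We differentiate at $\alpha=0$ and use $\nabla\chi\cdot\nabla(\chi\,g^2)=|\nabla(\chi\,g)|^2-\chi^2\,|\nabla g|^2$ to find
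\begin{equation}\label{EL}
\int\Big(\frac{|u|^2}{\eps^2}\,|\nabla(\chi\,g)|^2+\chi^2g^2\,\Big(|Du|^2+\frac{|D^su|^2}\eta\Big)\Big)\dd\mu\le\int\Big(18\,g^2\,|P|^2+\frac{|u|^2}{\eps^2}\,\chi^2\,|\nabla g|^2\Big)\dd\mu\,.
\end{equation}
With $E$ as in~\eqref{defE}, it follows from~\eqref{flat} and~\eqref{EL} that
\begin{equation}\label{EL2}
\int g^2\,E^2\dd x\lesssim\int\big(g^2\,|P|^2+|\nabla g|^2\big)\dd x\,.
\end{equation}

\smallskip\noindent$\rhd$ \emph{Step 2: choice of a position and a scale.} The function
\[
m(\ell):=\max\big\{\ell\,[\,|P|\,]_Q\,:\,\ell(Q)=\ell\big\}
\]
is continuous on $(0,\infty)$ and tends to $0$ as $\ell\to0$. We apply Lemma~\ref{lem:interp} with $v=\chi\,u$. Then $\chi\,Dv-v\otimes\nabla\chi=P$, $F\lesssim E$ and $|P^s|^2\le\eta\,E^2\le\delta\,E^2$. Thus
\begin{equation}\label{small}
\int_Q|P|^2\dd x\lesssim\delta\int_QE^2\dd x+\frac1{|Q|}\,\Big(\int_Q|P|\dd x\Big)^2\quad\mbox{whenever}\quad m\le\delta\ \mbox{on}\ (0,\ell(Q)]\,.
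\end{equation}
The implicit constants in~\eqref{EL2} and~\eqref{small} do not depend on $\delta$. Suppose that $m\le\delta$ everywhere. Letting $Q$ increase to $\R^d$ and using~\eqref{EL2} with $g=1$, we would get $\int|P|^2\dd x\lesssim\delta\int|P|^2\dd x$. This is impossible if $\delta=\Lambda^{-c}$ with $c$ large enough. So there is a smallest $\ell$ such that $m(\ell)=\delta$.

Properties~\eqref{piece},~\eqref{flat} and~\eqref{EL} are invariant under translations and dilations of the variable $x$. We may thus assume that this smallest $\ell$ is $1$, and that
\[
\int_{Q_0}|P|\dd x=\delta\quad\mbox{with}\quad Q_0:=[0,1]^d.
\]
Let $S<\infty$ be the supremum of $\int_QE^2\dd x$ over all unit cubes $Q$. We use~\eqref{EL2} with a cut-off $g$ equal to $1$ on $Q$ and supported in the concentric cube of side $3$, and then~\eqref{small} on $3^d$ unit cubes. This gives $S\lesssim1+\delta\,S$, again with a constant independent of $\delta$. We now fix $\delta=\Lambda^{-c}$ with $c$ large enough, and obtain
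\begin{equation}\label{unif}
\int_QE^2\dd x\lesssim1\quad\mbox{for every unit cube }Q\,.
\end{equation}

\smallskip\noindent$\rhd$ \emph{Step 3: choice of the rigid motion.} Split $Q_0$ into $h^{-d}$ cubes $Q$ of side $h$, where $1/h$ is an integer. In each of them Lemma~\ref{lem:rigid} provides $a_Q$ and $N_Q$, and we set $G_Q:=(Q\cap\{\chi>t\})\setminus N_Q$. Since $|P|\le\chi\,E\le E$, the Cauchy-Schwarz inequality and~\eqref{unif} give
\[
\int_{Q_0\setminus\bigcup G_Q}|P|\dd x\le t\int_{Q_0}E\dd x+\Big(\sum_Q|N_Q|\Big)^{1/2}\Big(\int_{Q_0}E^2\dd x\Big)^{1/2}\lesssim t+\sqrt{h/t}\,.
\]
We fix $t\gtrsim1$ and then $h\gtrsim1$ so that the left-hand side is at most $\delta/2$. One of the sets $G_Q$ then satisfies $\int_{G_Q}|P|\dd x\ge\delta\,h^d/2$. Call it $G$, and call $a=A\,x+b$ the corresponding rigid motion. If $c_0$ is large, then $c\,\sqrt\eta=c\,\tau^2\le\tau$. Since $|G|\le1$ and $|P|\le\chi\,|Du|$, we have
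\begin{equation}\label{G}
|A|\lesssim1\,,\qquad|u-a|\le\tau\ \mbox{ a.e. on }G\,,\qquad\int_G\chi^2\,|Du|^2\dd x\gtrsim1\,.
\end{equation}

\smallskip\noindent$\rhd$ \emph{Step 4: cutting out the piece.} For $\kappa\in(0,1)$, let
\[
z:=u-a\,,\qquad\xi:=\chi\,e^{-\kappa|x|},\qquad g:=e^{-\kappa|x|}\,\psi(|z|)\,,\qquad f:=\chi\,g\,.
\]
Recall that $D^sz=D^su$ and $\tau^4=\eta$. Summing~\eqref{unif} over a lattice of unit cubes and using $|A|\lesssim1$, we see that $\mathcal E\lesssim\kappa^{-d}$ in Lemma~\ref{lem:loglog}. We take $c_0$ so large that $T^2\ge\kappa^{-d-2}$. Then
\begin{equation}\label{err}
\int\Big(\xi^2\,\big|\nabla\big(\psi(|z|)\big)\big|^2+f^2\,|Du-A|^2\Big)\dd x\lesssim\kappa^2.
\end{equation}
In this step, implicit constants do not depend on $\kappa$. On $G$ we have $f\ge e^{-\sqrt d}\,\chi$, so $\int_Gf^2\,|Du|^2\dd x\gtrsim1$ by~\eqref{G}. If $\kappa=\Lambda^{-c}$ with $c$ large,~\eqref{err} then gives $|A|^2\int_Gf^2\dd x\gtrsim1$. Since $\int_Gf^2\dd x\le1$, we deduce that $|A|\gtrsim1$. With $I:=|A|^2\,\|f\|^2$ and by~\eqref{flat}, we also get
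\[
1+\int f^2\dd x\lesssim I\,.
\]
As $\chi\,|\nabla g|\le\kappa\,f+\xi\,|\nabla(\psi(|z|))|$, estimates~\eqref{flat} and~\eqref{err} show that
\[
\|f\,(Du-A)\|^2+\big\|\,|u|\,\chi\,\nabla g\big\|^2\lesssim\kappa^2\,I\,.
\]
We fix $\kappa=\Lambda^{-c}$ so that the left-hand side is at most $\eps^2I$. This proves the first inequality in~\eqref{piece}, and implies $\|g\,P\|^2\le\|f\,Du\|^2\le4\,I$. Returning to~\eqref{EL}, whose constants do not involve $\Lambda$, we find
\[
\eps^{-2}\,\big\|\,|u|\,\nabla f\big\|^2\le72\,I+I\,.
\]
Finally, on $\{f>0\}$ we have $|z|\le\tau'\le\Lambda^{-1}\le|u|$, hence $|a|\le2\,|u|$, and $\nabla f=0$ almost everywhere outside this set. Since $4\times73\le18^2$, the second inequality in~\eqref{piece} follows.
\end{proof}

\subsection{The scalar inequalities are sufficient}

Assume~\eqref{SP} and~\eqref{AP}. Applying~\eqref{SP} to some $f\in C_c^\infty$ with $\seq f\neq0$ shows that $\nabla\phi\in L^2(\mu)$.

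\smallskip\noindent$\rhd$ \emph{Proof of~\eqref{K}.} Let $\eta$ be given by Proposition~\ref{prop:piece} with
\[
B=\CSP\quad\mbox{and}\quad\eps=\big(180\,d\,\sqrt{1+\CAP}\,\big)^{-1}.
\]
By density, it is enough to consider a field in $C_c^\infty$. Subtracting a rigid motion, we obtain a smooth $u\in H^1$ such that $\seq u=0$ and such that $0$ is a $\mu$-median of every entry of $D^au$. We claim that $\|Du\|^2\le\eta^{-1}\|D^su\|^2$. This gives~\eqref{K} and the upper bound in~\eqref{boundK}.

If the claim is false, Proposition~\ref{prop:piece} applies thanks to~\eqref{SP}. It provides $a=A\,x+b$ and $f\ge0$, which we normalize by $\|f\|=1$. There is an $A$-invariant plane on which $A$ acts as a quarter turn multiplied by a factor at least $|A|/\sqrt d$. Projecting $a$ on this plane, we see that $|a|\ge|A|\dist(\cdot,Z)/\sqrt d$ for some axis $Z$. By~\eqref{AP} and~\eqref{piece},
\[
\|f-\seq f\|\le18\,\eps\,\sqrt{d\,\CAP}\le\tfrac1{10}\,.
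\]
Hence $\seq f\ge\frac9{10}$, and $\mu(f<\frac12)\le\frac1{16}$ by Chebyshev's inequality. By~\eqref{piece} again,
\[
\mu\big(f\ge\tfrac12\,,\ |Du-A|\ge|A|/d\big)\le4\,d^2\eps^2\le\tfrac1{16}\,.
\]
So $|D^au-A|<|A|/d$ on a set of measure at least $\frac78$. Choose $i$, $j$ with $A_{ij}\ge|A|/d$. Then $(D^au)_{ij}>0$ on this set, which is impossible since $0$ is a median.

\smallskip\noindent$\rhd$ \emph{Proof of~\eqref{PK} and~\eqref{SPK}.} From here on the argument is that of~\cite{CDHMM}. Let $v:=u-\seq u-\mathbb P(u)$. By the definition of $\mathbb P$,~\eqref{SP} and~\eqref{K},
\[
\|v\|^2\le\|u-\seq u-\seq{D^au}\,x\|^2\le\CSP\,\CK\,\|D^su\|^2.
\]
An integration by parts gives $\seq{Dv}=\seq{v\otimes\nabla\phi}$, so that
\[
\|\wgt\,v\|^2\le\CSP\,\big(\|Dv-\seq{D^av}\|^2+|\seq{D^av}|^2\big)\le\CSP\,\big(\CK+\|\nabla\phi\|^2\,\CPK\big)\,\|D^su\|^2.
\]
This proves~\eqref{boundPK} and completes the proof of Theorem~\ref{theo:char}.\qed

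\section{One-sided conditions: proof of Theorem~\ref{theo:onesided}}\label{sec:onesided}

By Theorem~\ref{theo:char}, it is enough to prove~\eqref{boundscalar}.

\subsection{The strong Poincar\'e inequality}

Taking the trace in~\eqref{H2a} or in~\eqref{H2b} gives $\Delta\phi\le\theta\,|\nabla\phi|^2+K$. Conditions of this type are familiar from Lyapunov criteria for Poincar\'e inequalities~\cite{BBCG}. Testing against $f^2e^{-\phi}$ with $f\in C_c^\infty$, we get $\beta\,\|f\,\nabla\phi\|^2\le2\,\|f\,\nabla\phi\|\,\|\nabla f\|+K\,\|f\|^2$. Hence
\begin{equation}\label{hardy}
\|f\,\nabla\phi\|^2\le\frac4{\beta^2}\,\|\nabla f\|^2+\frac2\beta\int K\,f^2\dd\mu\,,
\end{equation}
and this extends to $H^1$. We apply it to $1$ and to $f-\seq f$. With~\eqref{H3}, this gives the first two bounds in~\eqref{boundscalar}.

\subsection{A Hardy inequality which degenerates on an axis}

Fix an axis $Z$. In suitable orthonormal affine coordinates $Z=\{x_1=x_2=0\}$, and we set
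\[
y:=(x_1,x_2,0,\dots,0)\,,\qquad a:=(-x_2,x_1,0,\dots,0)\,,\qquad r:=|y|=|a|=\dist(x,Z)\,.
\]
The point of the next lemma is that the coefficient of $\|f\|^2$ does not depend on $\lambda$.

\begin{lem}\label{lem:hardy}
Assume~\eqref{H2a} or~\eqref{H2b} with $\theta<1$, and let $M:=c\,(1+K)/\beta^2$ with $c$ large enough. For any $\lambda\ge1$, any measurable function $\omega$ with $0\le\omega\le\lambda\,r$, and any $f\in C_c^\infty$,
\[
\int f^2\,\big(\omega\,|\nabla\phi|-\tfrac12\,\omega^2\big)\dd\mu\le M\,\big(\|f\|^2+\lambda^4\,\|r\,\nabla f\|^2\big)\,.
\]
\end{lem}

\begin{proof}
$\rhd$ \emph{The case of~\eqref{H2a}.} We integrate by parts along lines and average over directions, as in Davies' approach to Hardy inequalities~\cite{Davies}. For $\nu\in\R^d$, let
\[
\sigma_\nu:=\sgn(\partial_\nu\phi)\,\min\big\{|\partial_\nu\phi|,\lambda\,|a\cdot\nu|\big\}\,.
\]
Since $a$ is a rigid motion, $a\cdot\nu$ is constant on each line parallel to $\nu$. On such a line, $\sigma_\nu$ is the truncation of $\partial_\nu\phi$ at a fixed level. Therefore, in the sense of distributions,
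\[
\partial_\nu\sigma_\nu\le\frac{|\nu|^2}d\,\big(\theta\,|\nabla\phi|^2+K\big)\,\mathbf 1_{\{|\partial_\nu\phi|<\lambda|a\cdot\nu|\}}\,.
\]
This is the chain rule if $\phi\in C^2$. In general, truncation is nondecreasing and $1$-Lipschitz, so the bound holds without the indicator function on almost every line. The singular part of $\partial_\nu\sigma_\nu$ is then nonpositive, and its absolutely continuous part vanishes almost everywhere on $\{|\sigma_\nu|=\lambda\,|a\cdot\nu|\}$.

We test against $f^2e^{-\phi}$ and take the expectation over a standard Gaussian vector $\nu$. Let $\Theta:=\mathbb E[\sigma_\nu\,\partial_\nu\phi]$. Lemma~\ref{lem:gauss} of the appendix, with $p=\nabla\phi(x)$ and $b=\lambda\,a(x)$, gives
\[
\int f^2\,\Theta\dd\mu\le2\,\lambda\,\|f\|\,\|r\,\nabla f\|+\theta\int f^2\,\Theta\dd\mu+K\,\|f\|^2
\]
and also $\omega\,|\nabla\phi|-\frac12\,\omega^2\le|\nabla\phi|\,\min\{|\nabla\phi|,\lambda\,r\}\le32\,\Theta$. The result follows.

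\smallskip\noindent$\rhd$ \emph{The case of~\eqref{H2b}.} Let $X:=r^2\,\nabla\phi+2\,(a\cdot\nabla\phi)\,a$. Since $\nabla r^2=2\,y$, $\nabla\cdot a=0$ and $(a\cdot\nabla)\,a=-y$, we have
\[
\nabla\cdot X=r^2\,\Delta\phi+2\,D^2\phi\,a\cdot a\le\theta\,X\cdot\nabla\phi+K\,r^2.
\]
We test against $f^2\,\Gamma\,e^{-\phi}$, where $\Gamma:=\lambda^2/(1+\lambda^2r^2)$. Using $a\cdot\nabla\Gamma=0$, $r^2\,\Gamma\le1$ and $|X|\le3\,r^2\,|\nabla\phi|$, we get
\[
\beta\int f^2\,r^2\,\Gamma\,|\nabla\phi|^2\dd\mu\le6\int r^2\,\Gamma\,|f|\,|\nabla\phi|\,|\nabla f|\dd\mu+\int f^2\,r^2\,\nabla\Gamma\cdot\nabla\phi\dd\mu+K\,\|f\|^2.
\]
We have $r^3\,\partial_r\Gamma=-2\,(r^2\,\Gamma)^2$, which decreases with $r$. Hence $\nabla\cdot(r^2\,\nabla\Gamma)\le0$ and $r^2\,|\nabla\Gamma|\le2\,\lambda^2r$. The second integral on the right is equal to $\int\nabla\cdot(f^2\,r^2\,\nabla\Gamma)\dd\mu$, so it is at most $4\,\lambda^2\,\|f\|\,\|r\,\nabla f\|$. By Young's inequality,
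\[
\frac\beta2\int f^2\,r^2\,\Gamma\,|\nabla\phi|^2\dd\mu\le\frac{18}\beta\,\lambda^2\,\|r\,\nabla f\|^2+4\,\lambda^2\,\|f\|\,\|r\,\nabla f\|+K\,\|f\|^2.
\]
We conclude with $2\,\omega\,|\nabla\phi|\le r^2\,\Gamma\,|\nabla\phi|^2+\omega^2/(r^2\,\Gamma)\le r^2\,\Gamma\,|\nabla\phi|^2+\omega^2+1$.
\end{proof}

\subsection{The axial Poincar\'e inequality}

We use the functions of Section~\ref{sec:cutoff}, with a new parameter $T$. The field $Y:=\gamma(r)\,y$ satisfies $\nabla\cdot Y=V(r)$. By~\eqref{cut}, its norm $\omega:=r\,\gamma(r)$ satisfies $\omega\le\tau^{-2}\,r$ and $\omega^2\le V(r)+e^2$. For $f\in C_c^\infty$,
\[
\int f^2\,V(r)\dd\mu=\int\big(f^2\,Y\cdot\nabla\phi-2\,f\,Y\cdot\nabla f\big)\dd\mu\le\int f^2\,\omega\,|\nabla\phi|\dd\mu+2\,\tau^{-2}\,\|f\|\,\|r\,\nabla f\|\,.
\]
We apply Lemma~\ref{lem:hardy} with $\lambda=\tau^{-2}$ and absorb $\frac12\int f^2\,V(r)\dd\mu$ in the left-hand side. This gives
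\begin{equation}\label{Vest}
\int f^2\,V(r)\dd\mu\le c\,M\,\big(\|f\|^2+\tau^{-8}\,\|r\,\nabla f\|^2\big)\,.
\end{equation}
If $\rho\in C_c^\infty$ is equal to $1$ near $0$, then $\|r\,\nabla(\rho(\cdot/R))\|\to0$ as $R\to\infty$. So~\eqref{Vest} remains true for $f\in C_c^\infty+\R$.

Take such an $f$ with $\seq f=0$. We split it as $(1-\psi(r))\,f+\psi(r)\,f$ and apply~\eqref{H3} to the first term, which vanishes for $r\le\tau$:
\[
\|f\|\le\sqrt{\CP}\,\big(\tau^{-1}\,\|r\,\nabla f\|+\|\psi'(r)\,f\|\big)+\|\psi(r)\,f\|\,.
\]
By~\eqref{cut} and~\eqref{Vest}, there is $c_1=c_1(d)\ge1$ such that
\[
\|f\|^2\le c_1\,(1+\CP)\,M\,\big(T^{-2}\,\|f\|^2+\tau^{-8}\,\|r\,\nabla f\|^2\big)\,.
\]
The choice $T^2=2\,c_1\,(1+\CP)\,M$ proves~\eqref{AP} with $\CAP\le T^2\exp(8\,e^{2T})$. This is the last bound in~\eqref{boundscalar}.\qed

\section{The endpoint: proof of Theorem~\ref{theo:sharp}}\label{sec:sharp}

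We construct weights $w=e^{-\phi}$ with finite mass and finite second moment. A normalization and a translation then give~\eqref{H1}. For $\theta=1$, condition~\eqref{H2b} is linear in $w$:
\begin{equation}\label{linear}
(\Delta w+K\,w)\,\Id+2\,D^2w\ge0\,.
\end{equation}

\subsection{Failure of the strong Poincar\'e-Korn inequality}

The weight $w_0:=\exp(-\sqrt{1+|x|^2})$ satisfies a Poincar\'e inequality~\cite{BBCG}. With $q:=|x|^2-1$, the function $W_n:=q+\sqrt{q^2+n^{-2}}$ is smooth, positive, convex and radially nondecreasing. Let $x_n:=10\,n\,e_1$, and let $\rho_n$ be the translates of a fixed cut-off, equal to $1$ on $B(x_n,2)$ and supported in $B(x_n,3)$. Define
\[
w:=\Big(1-\sum_{n\ge1}\rho_n\Big)\,w_0+\sum_{n\ge1}\rho_n\,w_0(x_n)\,W_n(\cdot-x_n)\,.
\]
We have $w\le c\,w_0$ everywhere. Outside the balls $B(x_n,2)$ we have $w_0\le c\,w$ and $|D^2w|\le c\,w$, and inside them $w$ is convex. So~\eqref{linear} holds.

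Let us check~\eqref{H3}. Given $f\in C_c^\infty$, modify it in each $B(x_n,2)$ by a Sobolev extension from the surrounding annulus. This gives $\tilde f$ with $\int|\nabla\tilde f|^2\,w_0\dd x\le c\int|\nabla f|^2\,w\dd x$, and the variance of $\tilde f$ is controlled by the Poincar\'e inequality for $w_0$. The difference $g:=f-\tilde f$ vanishes outside the balls $B(x_n,2)$. In each of them $\nabla\cdot\big((x-x_n)\,w\big)\ge d\,w$, whence $d\int g^2\,w\dd x\le4\int|g|\,|\nabla g|\,w\dd x$. Thus $\int g^2\,w\dd x\le c\int|\nabla f|^2\,w\dd x$, and~\eqref{H3} follows.

On the other hand, $|\nabla W_n|^2/W_n\to8\,|x|^2/q$ on $\{q>0\}$, so $\int_{B(0,2)}|\nabla W_n|^2/W_n\dd x\to\infty$ by Fatou's lemma. Since $\seq{\rho_n}\to0$ and $\int|\nabla\rho_n|^2\,w\dd x\le c\,w_0(x_n)$, the functions $\rho_n$ contradict~\eqref{SP}. By Theorem~\ref{theo:char},~\eqref{SPK} fails. This proves~(a).

\subsection{Failure of the Korn inequality}

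Let $d\ge3$. We insert in a Gaussian a sequence of regions where the weight behaves like $|\xi|^{-d}$. Each of them is crossed by a thin and heavy tube, about which it can turn.

\smallskip\noindent$\rhd$ \emph{Two building blocks.} For $\xi\in\R^d$ and a small $\eps>0$, write $y=(y',y_d):=\xi/\eps$ and let
\[
U(\xi):=d\,\ln\frac{|\xi|}{3-|\xi|}\quad(0<|\xi|<3)\,,\qquad\Pi(\xi):=d\,\ln\frac\eps{3-\eps}+|y'|^2-2\,d\,y_d-2\,d-2\,.
\]
We claim that both $\Phi=U$ and $\Phi=\Pi$ satisfy
\begin{equation}\label{blocks}
d\,D^2\Phi\le|\nabla\Phi|^2\,\Id\,,\quad\Delta\Phi\,\Id+2\,D^2\Phi\le|\nabla\Phi|^2\,\Id\,,\quad\Delta\Phi\le\big(1-\tfrac1d\big)\,|\nabla\Phi|^2,\quad|\nabla\Phi|\ge1\,.
\end{equation}
For $\Pi$, this follows from $D^2\Pi\le2\,\eps^{-2}\,\Id$ and $|\nabla\Pi|\ge2\,d/\eps$. For $U$, let $\alpha:=1/|\xi|$ and $\alpha':=1/(3-|\xi|)$. Then $|\nabla U|=d\,(\alpha+\alpha')$, and the eigenvalues of $D^2U/|\nabla U|$ are $\alpha'-\alpha$ (once) and $\alpha$ ($d-1$ times). This gives~\eqref{blocks} since $d\ge3$.

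\smallskip\noindent$\rhd$ \emph{Gluing.} Let $\Phi_\eps$ be equal to $\Pi$ for $|\xi|\le\eps$, to $\min\{U,\Pi\}$ for $\eps<|\xi|\le2$, and to $U$ for $2<|\xi|<3$. We have $\Pi<U$ on $\{|\xi|=\eps\}$. If $\eps$ is small, we also have $\Pi>U$ on $\{|\xi|=2,\ \xi_d\le\frac32\}$, because there either $|\xi'|^2\ge\frac74$ or $\xi_d\le-\frac32$. So, away from the cap $\{|\xi|=2,\ \xi_d\ge\frac32\}$, the function $\Phi_\eps$ is locally equal to $U$, $\Pi$ or $\min\{U,\Pi\}$. It is bounded below, locally bounded, and tends to $+\infty$ as $|\xi|\to3$.

Take small numbers $\eps_n\to0$, and numbers $X_n$ with $X_1\ge d+10$ and $X_{n+1}\ge X_n+10$. On the ball $B_n:=B(-X_n\,e_d,3)$, with $\xi:=x+X_n\,e_d$, define
\[
\phi(x):=\min\big\{\tfrac12\,|x|^2,\ \tfrac12\,X_n^2-X_n+\Phi_{\eps_n}(\xi)\big\}\,,
\]
and let $\phi(x):=\frac12\,|x|^2$ outside these balls. The first argument of the minimum minus the second is
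\[
X_n\,(1-\xi_d)+\tfrac12\,|\xi|^2-\Phi_{\eps_n}(\xi)\,.
\]
It is negative near $\partial B_n$. We choose $X_n$ so large that it is negative near the cap and positive for $|\xi|\le\frac12$, and that $\int_{B_n}(1+|x|^2)\,e^{-\phi}\dd x\le2^{-n}$.

Locally, $\phi$ is then the minimum of at most three smooth functions, each of which is $\frac12\,|x|^2$ or satisfies~\eqref{blocks}. Such a minimum is semiconcave. The singular part of its Hessian is nonpositive, and almost everywhere its first and second derivatives are those of a function achieving the minimum. Hence~\eqref{H2a} and~\eqref{H2b} hold with $\theta=1$ and $K=d+2$.

For the same reason $\Delta\phi\le(1-\frac1d)\,|\nabla\phi|^2+d\,\mathbf 1_{B(0,d)}$, and $|\nabla\phi|\ge1$ outside $B(0,d)$. The proof of~\eqref{hardy} applies with $\beta=1/d$ and with $d\,\mathbf 1_{B(0,d)}$ in place of $K$. It gives
\[
\|\wgt\,f\|^2\le c\,\|\nabla f\|^2+c\int_{B(0,d)}f^2\dd\mu\,.
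\]
In particular $\wgt\in L^2(\mu)$. If $\bar f$ is the mean of $f$ on $B(0,d)$, the Poincar\'e inequality on this ball bounds $\|\wgt\,(f-\bar f)\|$, and thus also $|\seq f-\bar f|$, by a multiple of $\|\nabla f\|$. So~\eqref{SP} holds.

\smallskip\noindent$\rhd$ \emph{Failure of~\eqref{AP}.} Let $Z:=\{x_1=x_2=0\}$. Since $d\ge3$, we have $r=\dist(x,Z)\le|\xi'|$. Let $\rho:[0,\infty)\to[0,1]$ be smooth, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. On $B_n$, with $y=\xi/\eps_n$, set
\[
f_n:=\rho\Big(\frac{|y'|^2}{6\,d\,|y|}\Big)\,\big(1-\rho(4\,|\xi|)\big)\,.
\]
On the support of $f_n$ we have $|\xi|\le\frac12$ and $|y'|^2\ge6\,d\,|y|$, hence $|y|\ge6\,d$ and
\[
\Pi-U\ge|y'|^2-2\,d\,|y|-2\,d-2-d\,\ln\big(\tfrac65\,|y|\big)>0\,.
\]
On this support, $\mu$ is therefore comparable to $m_n\,|y|^{-d}\dd y$ for some $m_n>0$, uniformly in $n$. Since $f_n=1$ when $|y'|\ge|y|/2$ and $48\,d\le|y|\le1/(4\,\eps_n)$, we have $\|f_n\|^2/m_n\to\infty$. On the other hand $r\,|\nabla f_n|\le c$, and $\nabla f_n$ is supported in
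\[
\big\{|y|\ge1\,,\ |y'|^2\le12\,d\,|y|\big\}\cup\big\{\tfrac14\le\eps_n\,|y|\le\tfrac12\big\}\,.
\]
The integral of $|y|^{-d}$ over this set is bounded uniformly in $n$, so $\|r\,\nabla f_n\|^2\le c\,m_n$. Finally $\seq{f_n}^2\le\mu(B_n)\,\|f_n\|^2$ and $\mu(B_n)\to0$. Hence~\eqref{AP} fails, and so does~\eqref{K} by Section~\ref{sec:nec}.

\smallskip\noindent$\rhd$ \emph{A smooth example.} Inequality~\eqref{linear} is preserved by mollification. Near each $B_n$, replace $w=e^{-\phi}$ by a mollification on $\{|\xi|\le4\}$, and interpolate with $w$ by a cut-off on $\{4\le|\xi|\le5\}$. In a neighbourhood of this annulus $w$ is Gaussian, so the mollifications converge there in $C^2$. If the mollification radii are small enough, we obtain a smooth weight $\tilde w$ which satisfies~\eqref{linear} with $K=d+3$, and $w/2\le\tilde w\le2\,w$. Such a bounded perturbation preserves both~\eqref{H3} and the failure of~\eqref{AP}. This proves~(b).\qed

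\appendix
\section{A Gaussian computation}\label{app}

\begin{lem}\label{lem:gauss}
Let $p$, $b\in\R^d$ and let $\nu$ be a standard Gaussian vector. Set $X:=p\cdot\nu$, $Y:=b\cdot\nu$ and $\sigma:=\sgn(X)\,\min\{|X|,|Y|\}$. Then
\[
\big|\mathbb E[\sigma\,\nu]\big|\le|b|\,,\qquad\mathbb E[\sigma X]\ge\frac1{32}\,|p|\,\min\{|p|,|b|\}\,,\qquad\mathbb E[\sigma X]\ge\frac{|p|^2}d\,\mathbb E\big[|\nu|^2\,\mathbf 1_{\{|X|<|Y|\}}\big]\,.
\]
\end{lem}

\begin{proof}
The first bound follows from the Cauchy-Schwarz inequality and $\mathbb E[\sigma^2]\le|b|^2$. Each of the events $\{|X|<|p|/4\}$ and $\{|Y|<|b|/4\}$ has probability at most $1/4$, which gives the second one.

Since $|\nu|$ and $\nu/|\nu|$ are independent, the third bound amounts to $\mathbb E[\sigma X]\ge|p|^2\,\mathrm{Prob}(|X|<|Y|)$. This is immediate if $p$ and $b$ are collinear. Otherwise, a Gaussian integration by parts gives
\[
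\mathbb E[\sigma X]=|p|^2\,\mathrm{Prob}(|X|<|Y|)+(p\cdot b)\,\mathbb E\big[\sgn(XY)\,\mathbf 1_{\{|X|>|Y|\}}\big]\,.
\]
The density of $(X,Y)$ is the product of a function which is even in each variable and of $\exp\big(k\,(p\cdot b)\,x\,y\big)$, with $k>0$. So the last expectation has the sign of $p\cdot b$, and the last term is nonnegative.
\end{proof}

\end{document}
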